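\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Insert}{\textbf{Insert}}
\newcommand{\Delete}{\textbf{Delete}}
\newcommand{\Cut}{\textbf{Cut}}
\newcommand{\Energy}{\textbf{Energy}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Deterministic Graph Sparsification in Dynamic Streams\\
via Alternating Checksums and Thin Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a graph given by a stream of edge insertions and deletions
can be sparsified in one pass and subquadratic space without randomness,
as long as there are at most $n^{5/2-\gamma}$ deletions, where $n$ is the
number of vertices and $\gamma>0$ is any constant. If the stream has at
most $f$ deletions and ends in a simple graph, we compute a
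$(1\pm\eps)$ cut sparsifier in $\tilde O(\eps^{-2}nf^{2/5})$ bits and a
$(1\pm\eps)$ spectral sparsifier in
$\tilde O(\eps^{-16/7}n^{9/7}f^{2/7})$ bits. For constant $\eps$ and
streams of length $O(n^2)$, these bounds are $\tilde O(n^{9/5})$ and
$\tilde O(n^{13/7})$. The first result approximates every cut in the space
that a recent oracle of Parter and Tzalik uses to find the connected
components. Our sparsifiers need not be subgraphs of the input, and this
is unavoidable: a deterministic algorithm that returns a subgraph needs
$\binom n2$ bits. Our bounds concern space; the algorithms take
exponential time.
\end{abstract}

\section{Introduction}

A technician named Carol looks after a room of $n$ network switches. All
day long, people patch cables between pairs of switches and pull other
cables out, and each of them tells Carol what was done. In the evening her
manager will name a group of switches and ask roughly how many cables
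leave it. Carol's notebook is too small for a wiring diagram. She could
keep a good summary of the cables that were added and another of the
cables that were removed, but subtracting one from the other does not
work. If a million cables left the group during the day and all but ten
are now gone, the errors in her summaries swamp the answer. She could use
random hashing instead, but then she would sometimes be wrong, and anyone
who read her notebook might arrange for that to happen. Is there a way to
keep a small notebook that is always approximately right?

To state the problem precisely, let $V=\{1,\dots,n\}$. For a graph $H$ on
$V$ with nonnegative weights $H_{uv}$, the \emph{energy} of a vector
$x\in\mathbb R^V$ is
\[
\E_H(x)=\sum_{\{u,v\}}H_{uv}(x_u-x_v)^2 .
\]
The energy of the indicator vector of a set $S$ is the weight of the cut
around $S$. We call $H$ an \emph{$\eps$-spectral approximation} of $G$ if
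$|\E_H(x)-\E_G(x)|\le\eps\,\E_G(x)$ for all $x$, and an \emph{$\eps$-cut
approximation} if this holds for all indicator vectors. A
\emph{sparsifier} is an approximation with $O(n/\eps^2)$ edges. Given
$0<\eps<1$ and $f\ge1$, we want a deterministic structure that represents
an initially empty graph $G$ under the following operations:
\begin{itemize}
\item \Insert\ $uv$: Increase the multiplicity of the pair $uv$ by one.
\item \Delete\ $uv$: Decrease it by one. At most $f$ deletions occur.
\item \Cut\ $S$: Report the number of edges leaving $S$, to within a
factor of $1\pm\eps$.
\item \Energy\ $x$: Given a vector $x$ of $O(\log n)$-bit integers, report
$\E_G(x)$ to within a factor of $1\pm\eps$.
\end{itemize}
We assume only that every multiplicity is $0$ or $1$ when a query is made.
Our space bounds include all working storage, and $\tilde O$ hides factors
polynomial in $\log n$. A structure of this kind has several uses:
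\begin{itemize}
\item It yields a sparsifier, and hence approximations to minimum, maximum
and sparsest cuts and, in the spectral case, to effective resistances.
\item It stays correct when the updates are chosen by an adversary of
unlimited power who can read its memory.
\item Its state after a graph $G$ has been inserted is a fault-tolerant
oracle. Given any set $F$ of at most $f$ failed edges, it produces a
sparsifier of $G-F$.
\end{itemize}

\subsection{New Results}

To our knowledge, no deterministic $o(n^2)$-bit algorithm was known for
either kind of sparsification, even on streams of length $O(n^2)$. We show
that such algorithms exist.
\begin{itemize}
\item In Section~\ref{sec:cut} we answer \Cut\ queries, and compute a cut
sparsifier, in $\tilde O(\eps^{-2}nf^{2/5})$ bits. We attach a checksum to
each cut. It is too weak to identify the edges of the cut, but we prove
that two small edge sets with the same checksum have nearly the same size.
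\item In Section~\ref{sec:negative} we recall why the sparsifier cannot be
required to be a subgraph of $G$.
\item In Section~\ref{sec:spectral} we answer \Energy\ queries, and
compute a spectral sparsifier, in $\tilde O(\eps^{-16/7}n^{9/7}f^{2/7})$
bits. This is our main result. It does not follow from the result for
cuts, because a few edges may carry most of the energy of $x$ while being
negligible in every cut that they cross. We isolate such edges by deleting
small sets of vertices from the checksums.
\end{itemize}
For constant $\eps$, both bounds are polynomially smaller than $n^2$
whenever $f\le n^{5/2-\gamma}$. We do not prove that they are optimal, and
we use exhaustive search freely.

\subsection{Related Work}

The closest work is that of Parter and Tzalik~\cite{PT}. They give a
deterministic oracle of $\tilde O(f^{2/5}n)$ bits that returns the
connected components of a simple graph after any $f$ edge failures. Their
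oracle also stores a cut sparsifier, and the exponent $2/5$ appears there
first. We claim no better bound for connectivity. The components tell us
which cuts are empty, whereas Theorem~\ref{thm:cut} estimates every cut in
the same space, and Theorem~\ref{thm:spectral} estimates the entire
quadratic form.

Cut sparsifiers were introduced by Bencz\'ur and Karger~\cite{BK} and
spectral sparsifiers by Spielman and Teng~\cite{ST}. Batson, Spielman and
Srivastava~\cite{BSS} construct them deterministically with $O(n/\eps^2)$
edges, and repeated merging turns this into an algorithm for streams
without deletions~\cite{McG}. In dynamic streams, $\tilde O(n/\eps^2)$
bits suffice for cut sparsifiers~\cite{AGM2,GKP} and for spectral
sparsifiers~\cite{KLMMS}. Those algorithms allow any number of deletions
and use less space than ours, but they are randomized.

Graph streams with a bounded number of deletions have been studied for
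matchings~\cite{KKD}, and for spanning trees and connectivity
certificates~\cite{CHHLT}. Those problems ask for actual edges of the
graph, which Section~\ref{sec:negative} shows to be expensive. In the
distributed sketching model, Holm and Lolck~\cite{HL} likewise gain by
finding the components of a graph without finding a spanning forest.

Several of our tools are standard. Summing vertex sketches so that
internal edges cancel is the idea of Ahn, Guha and McGregor~\cite{AGM1}.
Our version of this cancellation is the balance of moments from the
statics of frameworks~\cite{Whi}. The second half of
Lemma~\ref{lem:structure} uses the usual null-space argument of compressed
sensing~\cite{FR}, and Section~\ref{sec:spectral} uses the classical
device of bounding distances by wrapping a line around a circle.

\section{Cut Estimation via Alternating Checksums}
\label{sec:cut}

Our structure has two parts. The first approximates the insertions and the
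deletions separately, which is accurate enough for large cuts. The second
is a linear checksum, which handles small cuts.

Both parts depend on an accuracy $\eta\le2^{-12}$ and a size $s$, with
$\eta^{-2}\le s\le n$. We take $1/\eta$, $s$ and $f$ to be powers of $16$,
rounding $f$ up if necessary, and we put
\[
\delta=s^{-1/2}\le\eta,\qquad h=\eta^2s,\qquad K=hs/2,\qquad
r=\lceil c\,s\log n\rceil ,
\]
where $c$ is a large constant. The structure occupies $\tilde O(ns)$ bits.
If the value of $s$ required by one of our theorems exceeds $n$, we simply
store the parity of every multiplicity, which determines $G$ and fits in
the same bound. In the remaining case we will have $f\le n^{5/2}$, so the
stream has polynomial length.

We use throughout that ranks and characteristic polynomials of rational
matrices can be computed in polylogarithmic working space~\cite{Ber,BGH}.
Thus we can test membership in a span, or positive semidefiniteness,
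without storing a large matrix.

\subsection{Sparsifying Insertions and Deletions}

Let $I$ and $D$ be the multigraphs of inserted and deleted edges, so that
$G=I-D$. Each of them only grows, so the following known fact
applies~\cite{BSS,McG}.

\begin{lemma}
\label{lem:merge}
We can deterministically maintain $\delta$-spectral approximations
$\tilde I$ of $I$ and $\tilde D$ of $D$ in $\tilde O(n/\delta^2)$ bits.
\end{lemma}

\begin{proof}
By~\cite{BSS}, for $0<\beta<1$ every weighted graph has a reweighted
subgraph with $O(n/\beta^2)$ edges that is a $\beta$-spectral
approximation of it. Keep one graph for each position of a binary counter.
On a carry, replace two graphs by such an approximation of their sum, with
weights rounded to multiples of $\beta$. Every retained edge has weight at
least $1$ in the multigraph being represented, so rounding adds relative
error $O(\beta)$. An update passes through $O(\log n)$ carries, so
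$\beta=\Theta(\delta/\log n)$ suffices. Each replacement can be found by
exhaustive search within the space bound.
\end{proof}

Since $\E_I=\E_G+\E_D$, every real vector $x$ satisfies
\begin{equation}
\label{eq:additive}
\bigl|\E_{\tilde I}(x)-\E_{\tilde D}(x)-\E_G(x)\bigr|
\le\delta\,\E_G(x)+2\delta\,\E_D(x).
\end{equation}

\subsection{Alternating Checksums}

Each vertex $v$ has a fixed \emph{label} $p_v=(1,b_v)$, where
$b_v\in\{0,1\}^r$. For each vertex $u$ we maintain the integer vector
$y_u=\sum_vG_{uv}p_v$. An update of $uv$ adds $\pm p_v$ to $y_u$ and
$\pm p_u$ to $y_v$.

For column vectors $a,b$, write $a\wedge b=ab^{T}-ba^{T}$. The
\emph{checksum} of a set $A\subseteq V$ is
\begin{equation}
\label{eq:checksum}
\tau(A)=\sum_{u\in A}p_u\wedge y_u
=\sum_{u\in A,\ v\notin A}G_{uv}\;p_u\wedge p_v .
\end{equation}
The two sums agree because an edge inside $A$ contributes
$p_u\wedge p_v+p_v\wedge p_u=0$ to the first. We can compute the first sum
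from our structure, and it occupies $\tilde O(s^2)$ bits.

Let $A,B$ be disjoint. A \emph{pattern} from $A$ to $B$ is a bipartite
graph $C$ with these sides, in which each edge has a sign $C_{uv}=\pm1$.
An unsigned edge set is regarded as having all signs positive. We write
$|C|$ for the number of edges, and define
\[
\sigma(C)=\sum_{u\in A,\ v\in B}C_{uv}\;p_u\wedge p_v .
\]
For $W\subseteq V$, let $\I(W)$ be the real span of all matrices
$p_w\wedge z$ with $w\in W$ and $z\in\mathbb R^{r+1}$. Working modulo
$\I(W)$ erases every edge that touches $W$. A pattern whose edges avoid
$W$ is \emph{$W$-null} if $\sigma(C)\in\I(W)$. In that case, for all
vectors $\alpha,\beta$ orthogonal to the labels of $W$,
\begin{equation}
\label{eq:null}
0=\alpha^T\sigma(C)\beta=\sum_{u\in A,\ v\in B}C_{uv}
\bigl((\alpha\cdot p_u)(\beta\cdot p_v)-(\alpha\cdot p_v)(\beta\cdot p_u)\bigr).
\end{equation}

We need two properties of the labels. To state the second, let
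$q_v=(2b_v-\mathbf 1)/\sqrt r$, which is a fixed linear function of $p_v$.

\begin{lemma}
\label{lem:labels}
Labels with the following properties exist, and can be found in
$\tilde O(ns)$ bits.
\begin{enumerate}
\item[(a)] If $|U|\le2h$, then no nonempty pattern with at most $K$ edges
and maximum degree at most $s$ is $U$-null.
\item[(b)] If $a\in\mathbb R^V$ has at most $8h$ nonzero entries, then
$(1-\eta)\|a\|^2\le\|\sum_va_vq_v\|^2\le(1+\eta)\|a\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $b_v$ independently and uniformly. Property (b) is the
restricted isometry property of a random sign matrix. It holds with
probability at least $3/4$ once $r$ is a sufficiently large multiple of
$\eta^{-2}h\log n=s\log n$~\cite[Theorem~9.2]{FR}.

For (a), fix $U$ and the labels of its vertices. Let
$m=\lfloor(r-2h)/2\rfloor\ge r/3$. The integer vectors orthogonal to all
$b_w$ with $w\in U$ form a lattice of rank at least $2m$, and the quotient
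of $\mathbb Z^r$ by this lattice is torsion-free. Hence the lattice
contains vectors $\alpha_1,\dots,\alpha_{2m}$ that are linearly
independent modulo $2$. It follows that
\[
z_i=(\alpha_i\cdot b_v\bmod 2)_{v\notin U},\qquad i=1,\dots,2m,
\]
are independent uniform vectors in $\mathbb F_2^{V\setminus U}$.

Fix a nonempty graph on $V\setminus U$. Let $M$ be its adjacency matrix,
let $k$ be the rank of $M$ over $\mathbb F_2$, and let $\mu=\min(k,m)$. If
some pattern with this underlying graph is $U$-null, then
(\ref{eq:null}), applied to the vectors $(0,\alpha_i)$, gives
$z_i^TMz_j=0$ in $\mathbb F_2$ for all $i,j$. We bound the probability of
this event.

The vectors $Mz_1,\dots,Mz_m$ are independent and uniform in a space of
dimension $k$. Let $d=\lceil\mu/2\rceil-1$. If they span at most $d$
dimensions, then some $d$ of them span the others. This has probability at
most
\[
m^d\,2^{-(k-d)(m-d)}\le m^{\mu/2}\,2^{-\mu m/4}\le2^{-\mu m/8}.
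\]
Otherwise they span at least $\mu/2$ dimensions, and the probability that
$z_{m+1},\dots,z_{2m}$ are all orthogonal to this span is at most
$2^{-\mu m/2}$. The event therefore has probability at most
$2\cdot2^{-\mu m/8}$.

Next we count the relevant graphs for each $\mu$. Let $J$ index $k$ rows
that form a basis of the row space of $M$, and let $M_J$ be the matrix of
these rows. Write $M=XM_J$. Restricting to the columns in $J$ and using
symmetry gives $M_J^T=XM_{JJ}$. Thus $M_{JJ}$ is invertible, and $J$ and
$M_J$ determine $X$ and hence $M$. So at most
$(n(n+1)^s)^k\le n^{3sk}$ graphs have rank $k$ and maximum degree at most
$s$. For $\mu=m$ we instead count all graphs with at most $K$ edges, of
which there are at most $n^{2K}\le n^{3sm}$. There are at most $n^{4s}$
choices of $U$. Thus (a) fails with probability at most
\[
2n^{4s}\sum_{\mu\ge1}\bigl(n^{3s}2^{-m/8}\bigr)^{\mu},
\]
which is less than $1/4$ when $c$ is large.

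Suitable labels therefore exist. We find the lexicographically first
choice by enumeration. Checking a choice requires storing only one vertex
set and one pattern with at most $K\le ns$ edges at a time.
\end{proof}

Small null patterns do exist. For example, a sufficiently large star has
two subsets with the same checksum. The next lemma shows that stars are
essentially the only examples, and that their signs nearly cancel. Call a
vertex of degree greater than $s$ in a pattern a \emph{hub}.

\begin{lemma}
\label{lem:structure}
Let $C$ be a $W$-null pattern with $|W|\le h$ and $|C|\le K$.
\begin{enumerate}
\item[(a)] There are at most $2|C|/s\le h$ hubs, and every edge of $C$
touches one.
\item[(b)] Let $U$ contain $W$ and all the hubs, with $|U|\le4h$. Let
$u\in U\setminus W$, and let $T$ be the set of neighbors of $u$ outside
$U$. Then $\bigl|\sum_{v\in T}C_{uv}\bigr|\le3\eta|T|$.
\end{enumerate}
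\end{lemma}

\begin{proof}
The bound on the number of hubs follows by summing degrees. Let $U_0$
consist of $W$ and the hubs. The edges that avoid $U_0$ form a $U_0$-null
pattern of maximum degree at most $s$. By Lemma~\ref{lem:labels}(a), there
are no such edges. This proves (a).

By Lemma~\ref{lem:labels}(b), any $8h$ labels are linearly independent. So
there is a vector $\alpha$ with $\alpha\cdot p_u=1$ that is orthogonal to
the other labels of $U$. Let $\beta$ be any vector orthogonal to all
labels of $U$, and apply (\ref{eq:null}). Every edge touches $U$, and the
edges that touch $U\setminus\{u\}$ contribute zero. What remains is
$\sum_{v\in T}C_{uv}\,\beta\cdot p_v=0$. As $\beta$ was arbitrary, there
is a vector $a\in\mathbb R^U$ with
\begin{equation}
\label{eq:star}
\sum_{v\in T}C_{uv}\,p_v=\sum_{w\in U}a_w\,p_w .
\end{equation}
The first coordinate of this equation says that
$\sum_{v\in T}C_{uv}=\sum_wa_w$.

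Assume that $T$ is nonempty. Then $|T|>4h$, by linear independence. Split
$T$ into $\lceil|T|/(4h)\rceil\le|T|/(2h)$ blocks of size at most $4h$.
Equation (\ref{eq:star}) also holds with $q$ in place of $p$; take its
inner product with $\sum_wa_wq_w$. By polarization in
Lemma~\ref{lem:labels}(b), each block contributes at most
$\eta\|a\|\sqrt{4h}$. Therefore
\[
(1-\eta)\|a\|^2\le\frac{|T|}{2h}\cdot\eta\|a\|\sqrt{4h},
\]
and so $|\sum_wa_w|\le\sqrt{4h}\,\|a\|\le2\eta|T|/(1-\eta)\le3\eta|T|$.
\end{proof}

\subsection{The Algorithm}

\begin{theorem}
\label{thm:cut}
On streams with at most $f$ deletions, a deterministic one-pass algorithm
can answer every \Cut\ query, and output an $\eps$-cut sparsifier, using
$\tilde O(\eps^{-2}nf^{2/5})$ bits.
\end{theorem}

\begin{proof}
Let $\eta$ be a sufficiently small constant multiple of $\eps$. Let $s$ be
the least power of $16$ with $s\ge\eta^{-2}$ and $s^{5/2}\ge16f/\eta^3$.
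Then $s=O(\eps^{-2}f^{2/5})$ and $2\delta f\le\eta K/4$.

Given $S$, let $\kappa$ be the true size of its cut, and let $\kappa'$ be
the weight of the cut in $\tilde I$ minus its weight in $\tilde D$. By
(\ref{eq:additive}),
\[
|\kappa'-\kappa|\le\eta\kappa+\eta K/4 .
\]
If $\kappa'\ge K/4$, the error is at most $\eta(\kappa+\kappa')$, and we
return $\kappa'$.

Otherwise $\kappa\le K/2$. We search for a set $\Gamma$ of at most $K/2$
pairs from $S$ to $V\setminus S$ with $\sigma(\Gamma)=\tau(S)$, and we
return $|\Gamma|$. The search succeeds, because the true cut qualifies by
(\ref{eq:checksum}). Let $C$ be the signed difference between the true cut
and $\Gamma$. It is an $\emptyset$-null pattern with
$|C|\le\kappa+|\Gamma|\le K$. Apply Lemma~\ref{lem:structure} with $U$ the
set of hubs. The signs of the edges with exactly one end in $U$ sum to at
most $3\eta|C|$ in absolute value. All other edges have both ends in $U$,
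and there are at most $|U|^2\le h\cdot2|C|/s=2\eta^2|C|$ of them. Hence
\[
\bigl|\kappa-|\Gamma|\bigr|\le4\eta\,(\kappa+|\Gamma|).
\]
In both cases the relative error is $O(\eta)$, which we make at most
$\eps/10$.

To output a sparsifier, enumerate the graphs with $O(n/\eps^2)$ edges and
$O(\log n)$-bit weights. Accept the first one whose cuts all agree with
our answers to within a factor of $1\pm\eps/3$. An
$(\eps/10)$-approximation of $G$ from~\cite{BSS}, rounded as in
Lemma~\ref{lem:merge}, passes this test. Any graph that passes is an
$(\eps/2)$-cut approximation of $G$.
\end{proof}

\section{Impossibility of Returning a Subgraph}
\label{sec:negative}

The set $\Gamma$ in the last proof has about the right size, but it may
contain pairs that are not edges of $G$. The same is true of the
sparsifier. Randomized algorithms return reweighted subgraphs, so it is
natural to ask for one here. A standard repeated-deletion argument, of the
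kind used for connectivity certificates in~\cite{CHHLT}, rules this out.

\begin{theorem}
\label{thm:negative}
Let $f\ge n-1$ and $\eps<1$. A deterministic one-pass algorithm that
always returns a reweighted subgraph of $G$ as an $\eps$-cut approximation
needs at least $\binom n2$ bits.
\end{theorem}

\begin{proof}
Insert an arbitrary simple graph $G$, and fix a vertex $u$. The output has
an edge at $u$ exactly when $u$ is not isolated, and any such edge belongs
to $G$. Delete it and ask again. After at most $n-1$ deletions we know all
the neighbors of $u$. Restarting from the same memory state for each $u$,
we recover $G$. So different graphs lead to different states.
\end{proof}

Our spectral algorithm must therefore also work with stand-ins for the
edges of $G$.

\section{Spectral Estimation via Thin Windows}
\label{sec:spectral}

We keep the structure of Section~\ref{sec:cut}, but now let $s$ be the
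least power of $16$ with
\begin{equation}
\label{eq:s}
s^{7/2}\ge64\,nf/\eta^8 .
\end{equation}
This implies $s\ge\eta^{-2}$. Fix a query vector $x$, and picture each
vertex $v$ at the point $x_v$ of the real line. The \emph{length} of a
pair $e=uv$ is $g_e=|x_u-x_v|$. Suppose for now that we know a power of
four, $R$, with $\E_G(x)\le R$. We will estimate $\E_G(x)$ to within
$O(\eta R)$, and then show how to find a suitable $R$.

\subsection{Splitting the Energy}

Let $\lambda=\sqrt{\eta R/(\delta f)}$, and write $g^2=\psi(g)+\rho(g)$,
where
\[
\psi(g)=2\lambda^2\bigl(1-\cos(g/\lambda)\bigr).
\]
We have $0\le\psi(g)\le\min(g^2,4\lambda^2)$. Moreover
$\rho(0)=\rho'(0)=0$, and
\begin{equation}
\label{eq:rho}
0\le\rho''(t)=2-2\cos(t/\lambda)\le\min(4,\ t^2/\lambda^2).
\end{equation}

The bounded part can be read from $\tilde I$ and $\tilde D$. For any
weighted graph $H$, the sum $\sum_eH_e\psi(g_e)$ is the total energy of
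the two vectors $(\lambda\cos(x_v/\lambda))_v$ and
$(\lambda\sin(x_v/\lambda))_v$. So, by (\ref{eq:additive}), the quantity
$\Psi=\sum_e(\tilde I_e-\tilde D_e)\psi(g_e)$ satisfies
\begin{equation}
\label{eq:psi}
\Bigl|\Psi-\sum_{e\in G}\psi(g_e)\Bigr|
\le\delta R+8\delta f\lambda^2\le9\eta R .
\end{equation}
The remaining part, $\rho$, matters only for long edges. We estimate it
from the checksums.

\subsection{Windows and Stand-ins}

Define
\[
t_0=\sqrt\eta\,\lambda,\qquad\ell=\lceil4n/h\rceil,\qquad
\omega=\frac{\eta t_0}{\ell+1}.
\]
Our choice of powers makes $\lambda$, $t_0$ and $\omega$ rational. Since
$4\le\ell\le5n/h$, we have $(\ell+1)^2\le8n\ell/h$. Together with
(\ref{eq:s}), this gives
\begin{equation}
\label{eq:count}
\frac R{\omega^2}=\frac{(\ell+1)^2\delta f}{\eta^4}
\le\frac{8n\ell\,\delta f}{h\eta^4}\le\frac{K\ell}4 .
\end{equation}

A \emph{window} is an interval $(i\omega,(i+1)\omega]$ with
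$i\in\mathbb Z$. It divides $V$ into the set $A$ of vertices to its left,
the set $W$ of vertices inside it, and the set $B$ of vertices to its
right. The window is \emph{thin} if $|W|\le h$. A pair \emph{crosses} the
window if it joins $A$ to $B$, in which case its length exceeds $\omega$.

A \emph{stand-in} is a set $\Gamma$ of pairs, each of length greater than
$\omega$, such that $\sum_{e\in\Gamma}g_e^2\le R$ and, for every thin
window,
\begin{equation}
\label{eq:standin}
\sum_{uv\in\Gamma,\ u\in A,\ v\in B}p_u\wedge p_v\;-\;\tau(A)\ \in\ \I(W).
\end{equation}
The edges of $G$ of length greater than $\omega$ form a stand-in. Indeed,
by (\ref{eq:checksum}), the only terms of $\tau(A)$ that do not come from
crossing edges come from edges with an end in $W$.

By (\ref{eq:count}), a stand-in has at most $K\ell/4=O(ns)$ pairs. Also,
the windows induce only $O(n)$ different partitions of $V$. We can
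therefore find a stand-in by exhaustive search in $\tilde O(ns)$ bits. The
next lemma shows that it does not matter which one we find.

\begin{lemma}
\label{lem:standin}
Any two stand-ins $\Gamma$ and $\Gamma'$ satisfy
\[
\Bigl|\sum_{e\in\Gamma}\rho(g_e)-\sum_{e\in\Gamma'}\rho(g_e)\Bigr|\le26\eta R .
\]
\end{lemma}

\begin{proof}
Let $Z$ be the signed graph $\Gamma-\Gamma'$, and let $Q\le2R$ be the sum
of the squared lengths of its edges. By (\ref{eq:standin}), the edges of
$Z$ that cross a thin window form a $W$-null pattern.

\smallskip\noindent\emph{Good windows.}
Call a window \emph{good} if it is thin and at most $K$ edges of $Z$ cross
it. We claim that every closed interval of length $\eta t_0$ contains a
good window. Such an interval contains $\ell$ whole windows, of which at
most $n/h\le\ell/4$ are not thin. An edge of length $g>\omega$ crosses at
most $g/\omega\le g^2/\omega^2$ windows. By (\ref{eq:count}), the total
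number of crossings is at most $2R/\omega^2\le K\ell/2$. Thus one of the
thin windows in the interval is good.

\smallskip\noindent\emph{An integral formula.}
For $a<b$, consider the edges $uv$ of $Z$ with $x_u\le a$ and $x_v>b$. Let
$N(a,b)$ be their number and $Z(a,b)$ the sum of their signs. Since
$\rho(g)=\int_0^g(g-t)\rho''(t)\,dt$, we have
\begin{equation}
\label{eq:integral}
\sum_eZ_e\,\rho(g_e)=\int_0^\infty\!\!\int_{\mathbb R}\rho''(t)\,Z(a,a+t)\,da\,dt .
\end{equation}
Similarly, for real numbers $\alpha<\beta$,
\begin{equation}
\label{eq:mass}
\int_0^\infty\!\!\int_{\mathbb R}N(a+\alpha t,\,a+\beta t)\,da\,dt
=\frac{Q}{2(\beta-\alpha)},
\end{equation}
because an edge of length $g$ contributes
$\int_0^\infty\max(0,g-(\beta-\alpha)t)\,dt$. For $t<t_0$ we have
$\rho''(t)\le\eta$ by (\ref{eq:rho}). These values of $t$ therefore
contribute at most $\eta Q/2$ in absolute value to (\ref{eq:integral}).

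\smallskip\noindent\emph{Cancellation across a long gap.}
Fix $t\ge t_0$ and $b=a+t$. Choose three good windows, contained
respectively in
\[
[a,\ a+\eta t],\qquad[a+t/3,\ b-t/3],\qquad[b-\eta t,\ b].
\]
For the $i$th window, let $(A_i,W_i,B_i)$ be its partition, let $C_i$ be
the pattern of edges of $Z$ crossing it, and let $U_i$ be the set of hubs
of $C_i$. Put $U=W_1\cup U_1\cup W_3\cup U_3$, so that $|U|\le4h$.

Let $Y$ be the set of edges of $Z$ from $A_1$ to $B_3$. It contains all
edges counted by $N(a,b)$, and all its edges are counted by
$N^*=N(a+\eta t,b-\eta t)$. So the sum of its signs differs from $Z(a,b)$
by at most $N^*-N(a,b)$. Every edge of $Y$ lies in all three patterns, and
thus touches $U$ by Lemma~\ref{lem:structure}(a).

First consider the edges of $Y$ with exactly one end $u$ in $U$, grouped
by $u$. If $u\in A_1$, the group consists of all edges of $C_3$ from $u$
to vertices outside $U$. If $u\in B_3$, it consists of all such edges of
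$C_1$. Lemma~\ref{lem:structure}(b) applies in both cases, so the signs of
all these edges sum to at most $3\eta N^*$ in absolute value.

Now consider the edges of $Y$ with both ends in $U$. A vertex touches at
most $4h$ of them. By Lemma~\ref{lem:structure}(a) applied to $C_2$, each
of them touches a vertex of $U_2\cap(A_1\cup B_3)$. A vertex of
$U_2\cap A_1$ has more than $s$ edges counted by $N(a+\eta t,a+t/3)$, and
a vertex of $U_2\cap B_3$ has more than $s$ edges counted by
$N(b-t/3,b-\eta t)$. Since $h/s=\eta^2$, we conclude that
\[
|Z(a,b)|\le\bigl(N^*-N(a,b)\bigr)+3\eta N^*
+4\eta^2\bigl(N(a+\eta t,\,a+t/3)+N(b-t/3,\,b-\eta t)\bigr).
\]

\smallskip\noindent\emph{Summing up.}
The right-hand side is nonnegative for all $a$ and all $t>0$. By
(\ref{eq:mass}), its integral over this whole range is
\[
\frac{\eta Q}{1-2\eta}+\frac{3\eta Q}{2(1-2\eta)}
+\frac{4\eta^2Q}{1/3-\eta}\le3\eta Q .
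\]
As $\rho''\le4$, the values $t\ge t_0$ contribute at most $12\eta Q$ in
absolute value to (\ref{eq:integral}). The total is at most
$13\eta Q\le26\eta R$.
\end{proof}

\subsection{Answering an Energy Query}

We find the right value of $R$ by starting too high and coming down.

\begin{itemize}
\item[] \Energy\ $x$:
\begin{enumerate}
\item Let $R$ be the least power of four that is at least
$1+\sum_{u<v}(x_u-x_v)^2$.
\item If $R<1$, return $0$.
\item Find a stand-in $\Gamma$ for this value of $R$. Let $\hat E$ be
$\Psi+\sum_{e\in\Gamma}\rho(g_e)$, evaluated to within $\eta R/2$.
\item If $\hat E\ge R/8$, return $\hat E$. Otherwise divide $R$ by $4$ and
go to step 2.
\end{enumerate}
\end{itemize}

\begin{theorem}
\label{thm:spectral}
On streams with at most $f$ deletions, a deterministic one-pass algorithm
can answer every \Energy\ query, and output an $\eps$-spectral sparsifier,
using $\tilde O(\eps^{-16/7}n^{9/7}f^{2/7})$ bits.
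\end{theorem}

\begin{proof}
Let $\eta$ be a sufficiently small constant multiple of $\eps$. The space
is $\tilde O(ns)$, which by (\ref{eq:s}) is the stated bound.

Suppose that $\E_G(x)\le R$ at step 3, as is true initially. Compare
$\Gamma$, using Lemma~\ref{lem:standin}, with the stand-in formed by the
edges of $G$ of length greater than $\omega$. Each other edge of $G$ has
length $g\le\omega\le t_0$, so
$\rho(g)\le g^4/(12\lambda^2)\le\eta g^2/12$ by (\ref{eq:rho}). Adding
these errors to (\ref{eq:psi}) gives
\[
|\hat E-\E_G(x)|\le\bigl(9+26+\tfrac1{12}+\tfrac12\bigr)\eta R\le36\eta R .
\]
If $\hat E\ge R/8$, the error is at most $288\eta\hat E$, so the answer
has relative error at most $\eps/10$. Otherwise
$\E_G(x)\le R/8+36\eta R\le R/4$, and our assumption holds in the next
round. If we reach $R<1$, then $\E_G(x)=0$, because it is an integer.

To output a sparsifier, search as in Theorem~\ref{thm:cut}, but test each
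candidate $H$ on all vectors in $\{0,1,\dots,n^4\}^V$. The accepted graph
has relative error at most $\eps/2$ on these vectors. The indicator
vectors of the components of $G$ show that no edge of $H$ joins two
components. The indicator vectors of single vertices show that $H$, like
$G$, has total weight at most $n^2$.

Now let $x$ be any real vector. If it is constant on each component of
$G$, both energies are zero. Otherwise, shift it to have minimum $0$ on
each component, which changes neither energy, and scale it to have maximum
$n^4$. Some path in $G$ then joins the values $0$ and $n^4$, so
$\E_G(x)^{1/2}\ge n^{7/2}$. Rounding $x$ down to an integer vector changes
each of $\E_G(x)^{1/2}$ and $\E_H(x)^{1/2}$ by at most $n$, by the
triangle inequality. This is at most $(\eps/100)\,\E_G(x)^{1/2}$, since
$n\ge s\ge\eta^{-2}$. Hence $H$ has relative error at most $\eps$ on $x$.
\end{proof}

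\section{Conclusion and Future Directions}

We have shown that cut and spectral sparsification can be done
deterministically in subquadratic space on dynamic streams with up to
$n^{5/2-\gamma}$ deletions. In most of this range, an algorithm with so
little space cannot even name an edge at each non-isolated vertex. It can
still approximate every cut and every energy, because all the explanations
of its checksums that it needs to consider give nearly the same answers.

Our results leave three questions unanswered. We prove no matching lower
bounds, and we do not know whether spectral sparsification really needs
more space than cut sparsification. Our analysis counts the edges between
hubs as if each had weight one, so it does not cover final graphs with
large multiplicities. Finally, we do not know how to construct the labels,
or to find a stand-in, in polynomial time.

\end{document}
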